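\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BF}{$B$-\textsc{Factor}}
\newcommand{\MinBF}{\textsc{Min}-\BF}
\newcommand{\MaxBF}{\textsc{Max}-\BF}
\newcommand{\CountBF}{\#\BF}
\newcommand{\Oh}{\mathcal O}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\cutw}{\mathrm{cutw}}
\DeclareMathOperator{\maxgap}{max-gap}
\DeclareMathOperator{\diag}{diag}

\title{Switches and Pins: A Short Proof of the Tight Lower Bounds\\
for General Factor Problems Parameterized by\\ Treewidth and Cutwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

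\begin{document}
\maketitle

\begin{abstract}
A $B$-factor of a graph is a set of edges in which the degree of every vertex belongs to a fixed finite set $B$. Marx, Sankar, and Schepper (ICALP 2021) proved tight lower bounds for finding, maximizing, and counting $B$-factors: in every hard case, a running time of $(\max B+1-\epsilon)^{\pw}n^{\Oh(1)}$ or $(2-\epsilon)^{\cutw}n^{\Oh(1)}$ would give a faster algorithm for satisfiability. We give a short, self-contained proof of all these bounds, for the same sets $B$ and within the same degree bounds.

We reduce satisfiability to a system of equations in which every literal occurs exactly twice. Each version of the problem then has to realize only one gadget with four outgoing edges. The decision version needs no case distinction by parity, the maximization version needs no penalties and no graphs of high girth, and pathwidth and cutwidth share one construction. The reduction also applies to satisfiability parameterized by pathwidth, so its content is not lost with the recently announced refutations of the Exponential Time Hypothesis.
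\end{abstract}

\section{Introduction}\label{sec:intro}

A perfect matching selects exactly one edge at every vertex. In the \textsc{General Factor} problem of Lov\'asz~\cite{Lovasz72}, each vertex has its own list of permitted degrees instead. The lower bounds we study hold already when all lists are equal.

\begin{definition}[\BF]
Let $B\subseteq\mathbb N$ be fixed, finite, and nonempty. A \emph{$B$-factor} of a simple graph $G$ is a set $S\subseteq E(G)$ with $\deg_S(v)\in B$ for every vertex $v$. The problem \BF{} asks whether $G$ has a $B$-factor. \MinBF{} and \MaxBF{} ask in addition for the smallest and the largest size of one, and \CountBF{} asks for their number.
\end{definition}

We write $M=\max B$. By $\maxgap B$ we denote the largest number of consecutive integers that lie between two elements of $B$ and are missing from $B$.

\paragraph{Known Results.}
If $\maxgap B\le1$, then the decision version~\cite{Cornuejols88} and the optimization versions~\cite{DudyczP18} are solvable in polynomial time. Marx, Sankar, and Schepper~\cite{MSS21} solve all versions in time $(M+1)^{\tw}n^{\Oh(1)}$ given a tree decomposition of width $\tw$, and in time $2^{\cutw}n^{\Oh(1)}$ given a linear layout of width $\cutw$. Their main result is that neither base can be lowered in any hard case, unless the Strong Exponential Time Hypothesis (SETH)~\cite{IP01} or its counting version \#SETH fails. We reprove this result.

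The case of counting perfect matchings is due to Curticapean and Marx~\cite{CM16}. Later work includes cofinite lists~\cite{MSS22}, whose lower bounds build on~\cite{MSS21}, Schepper's thesis~\cite{Schepper25}, and related bounds for clique partitions~\cite{EM25}. Our comparisons refer to the full version of~\cite{MSS21}.

\paragraph{The Source of Hardness.}
Algorithms announced by OpenAI and by Anthropic in October 2026 solve \#$k$-SAT in time $2^{o(n)}$ for every fixed $k$; see~\cite{MIT26}. They make the conclusion ``SETH fails'' true for reasons unrelated to factors. We do not use them, and we state the theorems as explicit reductions.

Let $\phi=C_1\wedge\dots\wedge C_m$ be a CNF formula with clauses of any length. The \emph{span} of a variable is the interval from the first to the last index of a clause containing it. The \emph{width} of $\phi$ is the largest number of spans that share an index. We say that SAT (or \#SAT) has a \emph{fast algorithm} if, for some $\delta>0$, it can be solved on formulas of width $p$ in time $(2-\delta)^p|\phi|^{\Oh(1)}$.

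The width is at most the number of variables. So a fast algorithm refutes SETH (or \#SETH), even in the version with unbounded clause length, which remains open~\cite{MIT26} and which the reduction in~\cite{MSS21} also covers. It further refutes the Primal Pathwidth SETH of Lampis~\cite{Lampis25}: given a path decomposition of the primal graph of width $\pw$, sorting the clauses by a bag that contains them gives $p\le\pw+1$.

\paragraph{Lower Bounds for the Decision and Optimization Versions.}
The following two theorems imply Theorems~1.4 and~1.5 of~\cite{MSS21}. A path decomposition is a tree decomposition, so they hold for treewidth too.

\begin{theorem}[Decision Version]\label{thm:dec}
Let $0\notin B$ and $\maxgap B>1$. Suppose that, for some $\epsilon>0$, \BF{} or \MinBF{} can be solved in time $(M+1-\epsilon)^{\pw}n^{\Oh(1)}$ on graphs of degree at most $2M$ given with a path decomposition of width $\pw$. Then SAT has a fast algorithm.
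\end{theorem}

\begin{theorem}[Maximization Version]\label{thm:max}
Let $\maxgap B>1$. Suppose that, for some $\epsilon>0$, \MaxBF{} can be solved in time $(M+1-\epsilon)^{\pw}n^{\Oh(1)}$ on graphs of degree at most $2M$ given with a path decomposition of width $\pw$. Then SAT has a fast algorithm.
\end{theorem}

\paragraph{Counting.}
For counting, no gap is required. The next theorem implies Theorem~1.6 of~\cite{MSS21}, where the degree bound is $2M+6$.

\begin{theorem}[Counting Version]\label{thm:count}
Let $B\neq\{0\}$. Suppose that, for some $\epsilon>0$, \CountBF{} can be solved in time $(M+1-\epsilon)^{\pw}n^{\Oh(1)}$ on graphs of degree at most $2M+3$ given with a path decomposition of width $\pw$. Then \#SAT has a fast algorithm.
\end{theorem}

\paragraph{Parameterizing by Cutwidth.}
The same proof gives Theorem~1.9 of~\cite{MSS21}.

\begin{theorem}[Cutwidth]\label{thm:cutw}
Theorems~\ref{thm:dec}, \ref{thm:max}, and~\ref{thm:count} remain true if the graph is given with a linear layout of width $\cutw$ and the assumed running time is $(2-\epsilon)^{\cutw}n^{\Oh(1)}$.
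\end{theorem}

\subsection{Techniques}

\paragraph{High-level Structure.}
The proof in~\cite{MSS21} reduces SAT to a factor problem with nearly arbitrary relations, and then realizes these relations separately for each version. We dispose of the relations once, before $B$ plays a role. The result is a system of Boolean equations in which every literal occurs exactly twice. A variable is then a \emph{switch} that selects one of two pairs of edges. As all assignments select the same number of edges, it suffices to enforce ``$\le$'' in every equation, and a vertex of a $B$-factor can do this for any $B$.

\paragraph{Realizations.}
For the decision version, one switch gadget replaces the three parity cases of~\cite{MSS21}. For the maximization version, the same gadget and the inequality $|S|\le M|U|+|E(G-U)|$ replace the penalties and the Erd\H{o}s--Sachs graphs. For counting, the switch is a $K_{2,4}$ with two negative edges, and one interpolation lemma is applied three times. This replaces a chain of six reductions that starts from a realization lemma of~\cite{CM16}.

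\paragraph{Earlier Ideas.}
Grouping variables is due to Lokshtanov, Marx, and Saurabh~\cite{LMS18}. From~\cite{MSS21} we keep the encoding by degree vectors of constant sum, the use of forced edges to obtain equalities and degree bounds, the clique that forces two edges, the pairing of consecutive forced edges, and the first gadget in Lemma~\ref{lem:good}. One selector per allowed tuple is used in~\cite{CM16}, as is a signed equality gadget for perfect matchings. Our cycle of copies of a variable resembles the classical truth-setting gadget for \textsc{3-Dimensional Matching}~\cite{GJ79}. Cancellation and interpolation go back to Valiant~\cite{Valiant79a,Valiant79b}, and interpolation along chains of gadgets appears in~\cite{Vadhan01,MSS21}. No result of these papers is needed in our proofs.

\subsection{Structure of the Paper}

Section~\ref{sec:prelim} introduces layouts and pins, and Section~\ref{sec:lower} reduces SAT to switch systems. Sections~\ref{sec:dec}, \ref{sec:opt}, and~\ref{sec:count} treat the decision, optimization, and counting versions. Section~\ref{sec:cutw} deduces the bounds for cutwidth.

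\section{Preliminaries}\label{sec:prelim}

We assume $0<\epsilon<1$ without loss of generality. Hidden constants depend only on $B$ and $\epsilon$, and all our graphs have degree $\Oh(1)$. We fix an integer $c$ with $1\le c\le M$. It will be $M$ for pathwidth and $1$ for cutwidth.

\paragraph{Pathwidth and Cutwidth.}
A \emph{linear layout} is an ordering of the vertices, and a \emph{cut} separates a prefix from the rest. The width of the layout is the largest number of edges crossing a cut. One notion lets us track both parameters.

\begin{definition}[Narrow Graphs]
Consider a graph with a linear layout in which some vertices are designated as \emph{registers}. It is \emph{$w$-narrow} if at every cut, after ignoring $\Oh(1)$ edges, the crossing edges are covered by at most $w$ registers left of the cut, with at most $c$ edges each.
\end{definition}

\begin{lemma}\label{lem:narrow}
A $w$-narrow layout has width at most $cw+\Oh(1)$ and yields a path decomposition of width $w+\Oh(1)$. The graph stays $w$-narrow if vertices other than registers are replaced by graphs of cutwidth $\Oh(1)$ that take over their edges.
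\end{lemma}

\begin{proof}
The first bound is immediate. For the second, let the $i$th bag consist of the $i$th vertex and all earlier vertices with a neighbor at position $i$ or later. For the last claim, lay out each new graph consecutively in the place of the vertex $v$ it replaces. A cut inside it is crossed by $\Oh(1)$ of its own edges, by $\Oh(1)$ former edges of $v$, and otherwise only by edges that crossed the cut before $v$.
\end{proof}

\paragraph{Pins.}
In a \emph{pinned graph}, each vertex $v$ has a number $\pi(v)\ge0$ of \emph{pins}. These are half-edges that are always selected and count towards the degree. Thus a \emph{solution} is an edge set $S$ with $\deg_S(v)+\pi(v)\in B$ for all $v$. For $0\le k\le M$, a vertex with $M-k$ pins has \emph{capacity} $k$: it permits $k$ selected edges, and never more.

A \emph{gadget} is a graph with dangling edges, whose endpoints are its \emph{portals}. Let $H$ be a pinned graph with a layout, and let $P$ be a gadget with two dangling edges. We define a graph $H[P]$ without pins as follows. Lay out two disjoint copies of $H$ one after the other, so that the number of pins is even. List the pins from left to right, and pair the first with the second, the third with the fourth, and so on. Turn each pair into the dangling edges of a fresh copy of $P$.

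\begin{lemma}\label{lem:pins}
Let $H$ be simple and $w$-narrow, and let $P$ be simple, of cutwidth $\Oh(1)$, and with distinct portals. Then $H[P]$ is simple and $w$-narrow, and all vertices keep their degrees.
\end{lemma}

\begin{proof}
Place each copy of $P$ directly after the vertex that holds the first pin of its pair. Since the pins are paired consecutively and each vertex has $\Oh(1)$ of them, every cut is crossed by $\Oh(1)$ new edges. The other claims are clear.
\end{proof}

For $b\ge1$, let $Q_b$ be the clique $K_{b+1}$ with one edge cut into two dangling edges. All its vertices have degree $b$. If $b=\min B$, then all its edges must be selected, which gives the following.

\begin{observation}\label{obs:clique}
If $b=\min B\ge1$, then the number of $B$-factors of $H[Q_b]$ is the square of the number of solutions of $H$.
\end{observation}

\section{Lower Bound for the Intermediate Problem}\label{sec:lower}

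Variables take values in $\{0,1\}$, and the literal $\bar x$ has value $1-x$.

\begin{definition}[Switch System]
A \emph{switch system} on $N$ variables consists of equations $\ell_1+\dots+\ell_r=k$, where the $\ell_i$ are literals, such that:
\begin{enumerate}
\item each of the $2N$ literals occurs exactly twice, in different equations;
\item the right-hand sides sum to $2N$;
\item each equation is either a \emph{register}, with $r=2c$ and $k=c$, or \emph{local}, with $1\le r\le3$ and $k\in\{1,r-1\}$.
\end{enumerate}
The system is \emph{$w$-narrow} if its incidence graph is. This graph has a vertex for each variable and each equation, and an edge for each occurrence.
\end{definition}

Every assignment makes exactly $2N$ occurrences true. Hence:

\begin{observation}\label{obs:tight}
If an assignment makes no left-hand side larger than its right-hand side, then it satisfies all equations.
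\end{observation}

\begin{theorem}\label{thm:system}
There are $\delta>0$ and a polynomial-time algorithm that, given a CNF formula $\phi$ of width $p$, either correctly reports that $\phi$ is unsatisfiable or outputs a $w$-narrow switch system with the same number of solutions as $\phi$, where $(c+1-\epsilon)^w=\Oh((2-\delta)^p)$.
\end{theorem}

Together with Lemma~\ref{lem:narrow}, this reduces the pathwidth bounds to the following task.

\begin{corollary}\label{cor:transfer}
Let $c=M$. Suppose that $w$-narrow switch systems can be decided (or their solutions counted) in polynomial time using queries to a problem $\Pi$ on $w$-narrow graphs. Then a $(M+1-\epsilon)^{\pw}n^{\Oh(1)}$ time algorithm for these instances of $\Pi$ gives a fast algorithm for SAT (or \#SAT).
\end{corollary}

The rest of this section proves Theorem~\ref{thm:system}. We may assume that no clause is empty and that every variable occurs. We may also assume that clauses have at most three literals. Indeed, replace each clause $\ell_1\vee\dots\vee\ell_r$ by $\bar s_0$, the clauses expressing $s_i\leftrightarrow(s_{i-1}\vee\ell_i)$ for $i=1,\dots,r$, and $s_r$, in this order, with fresh variables $s_i$. This preserves the number of solutions and increases the width by at most $2$.

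\paragraph{Choosing the Encoding.}
The vectors in $\{0,\dots,c\}^g$ have $cg+1$ possible coordinate sums. So some sum $\sigma$ is attained by at least $2^q$ of them, where
\[
q=\bigl\lfloor g\log_2(c+1)-\log_2(cg+1)\bigr\rfloor .
\]
We call the vectors with sum $\sigma$ \emph{codewords}. As $g$ grows, $g/q$ tends to $1/\log_2(c+1)$, so $(c+1-\epsilon)^{g/q}$ tends to a limit below $2$. Fix $g$ such that $q\ge1$ and $(c+1-\epsilon)^{g/q}=2-\delta$ with $\delta>0$. Then $w=g\lceil p/q\rceil$ satisfies the claimed bound.

\paragraph{Grouping the Variables.}
The spans are intervals, so we can greedily color the variables with $p$ colors such that variables of the same color have disjoint spans. Merge the color classes, at most $q$ at a time, into $\lceil p/q\rceil$ \emph{groups}.

For each group $F$, consider the clauses that contain a variable of $F$. Whenever $C_i$ and $C_j$, with $i<j$, are consecutive among them, create a \emph{link} from $C_i$ to $C_j$. It \emph{carries} the variables of $F$ whose span contains $[i,j]$. There are at most $q$ of these, so we can encode their assignments by distinct codewords. Each clause is an end of at most six links.

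A \emph{local assignment} of a clause $C$ assigns values to the variables that occur in $C$ or are carried by a link at $C$, and satisfies $C$. The local assignments that involve a variable $x\in F$ are those of the clauses that meet $F$ and lie in the span of $x$. Consecutive such clauses are joined by a link carrying $x$. Therefore the solutions of $\phi$ correspond bijectively to the choices of one local assignment per clause that agree along every link.

\paragraph{Constructing the Equations.}
For each link, create $g$ registers. Each of them states that $2c$ fresh variables, its \emph{ports}, sum to $c$. Each end of the link \emph{owns} $c$ of these ports, in a fixed order.

Let $\tau$ be a local assignment of a clause $C$. We define a set $Y(\tau)$ of ports owned by $C$. For each link at $C$, let $(v_1,\dots,v_g)$ encode the values that $\tau$ gives to the carried variables. From the $i$th register of the link, take the first $v_i$ ports of $C$ if the link starts at $C$, and the first $c-v_i$ if it ends at $C$. The link contributes $\sigma$ or $cg-\sigma$ ports, respectively. Hence $L=|Y(\tau)|$ depends only on $C$.

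Let $r$ be the number of local assignments of $C$. Create a variable $z_\tau$ for each of them, and add the equations
\begin{align}
\sum_\tau z_\tau&=1, \label{eq:one}\\
\bar y+\sum_{\tau:\,y\in Y(\tau)}z_\tau&=1 &&\text{for each port $y$ owned by $C$,}\label{eq:port}\\
\sum_\tau \bar z_\tau&=r-1 &&\text{in $L+1$ copies.}\label{eq:balance}
\end{align}
Equation~\eqref{eq:one} chooses one $\tau$, and~\eqref{eq:port} makes $Y(\tau)$ the set of true ports of $C$. The registers of a link hold if and only if both ends use the same codeword. Equation~\eqref{eq:balance} is equivalent to~\eqref{eq:one}. So the system has as many solutions as $\phi$.

The purpose of~\eqref{eq:balance} is to make the system \emph{balanced}: every variable has as many positive as negative occurrences. A port has one of each kind, and $z_\tau$ has $L+1$ of each kind.

\paragraph{Final Modifications.}
Apart from the registers, each equation has the form $\ell_1+\dots+\ell_r=k$ with $k\in\{1,r-1\}$. As long as one of them has $r>3$, replace it, using a fresh variable $s$, by
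\begin{align*}
\ell_1+\ell_2+s&=1, & \bar s+\ell_3+\dots+\ell_r&=1 &&\text{if } k=1,\\
\ell_1+\ell_2+s&=2, & \bar s+\ell_3+\dots+\ell_r&=r-2 &&\text{if } k=r-1.
\end{align*}
The new equations are shorter and of the same form. They sum to the old one, and every old solution extends uniquely to $s$. The system stays balanced.

Next, let $x$ be a variable with $\nu$ positive and $\nu$ negative occurrences. Replace it by variables $x_1,\dots,x_\nu$, each of which takes over one positive and one negative occurrence. Force them to be equal by the equations $x_i+\bar x_{i+1}=1$ for $i=1,\dots,\nu$, where $x_{\nu+1}=x_1$. After doing this for all $x$, every literal occurs once in an old equation and once in a new one.

If there are now $N$ variables, then the left-hand sides always sum to $2N$. If the right-hand sides do not, we report that $\phi$ is unsatisfiable. Otherwise we have a switch system.

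\paragraph{The Layout.}
Let block $j$ consist of the variables and local equations derived from $C_j$, including the ports it owns, and the registers of the links starting at $C_j$. Each block has size $\Oh(1)$. Lay out the blocks in order. The only edges between blocks join a register to its $c$ ports at the later end of its link.

Consider a cut inside or directly after block $j$, and ignore the $\Oh(1)$ edges incident to this block. Every other crossing edge belongs to a link from some $C_i$ to some $C_{i'}$ with $i<j<i'$. Each group has at most one such link, so at most $g\lceil p/q\rceil=w$ registers are involved. This proves Theorem~\ref{thm:system}.\qed

\section{Decision Version}\label{sec:dec}

In this section and the next, fix $a\ge0$ and $d\ge2$ with $[a,a+d+1]\cap B=\{a,a+d+1\}$. In particular, $M\ge3$. One construction serves both sections.

\begin{lemma}\label{lem:realize}
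Let $h\in B\setminus\{0\}$. From a $w$-narrow switch system $\Sigma$ we can construct in polynomial time a simple, bipartite, $w$-narrow pinned graph $H_h$ of degree at most $2M$. One side $U$ of its bipartition contains vertices called \emph{guards}, with $h-1$ pins each, such that:
\begin{enumerate}
\item If $\Sigma$ is satisfiable, then $H_h$ has a solution in which, counting pins, the guards have degree $h$ and the other vertices of $U$ have degree $M$.
\item If $H_h$ has a solution that selects an edge at every guard, then $\Sigma$ is satisfiable.
\end{enumerate}
\end{lemma}

We first derive the lower bound from it.

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Let $h=\min B$. Since $h-1\notin B$, every solution of $H_h$ selects an edge at every guard. By Lemma~\ref{lem:realize} and Observation~\ref{obs:clique}, $\Sigma$ is satisfiable if and only if $H_h[Q_h]$ has a $B$-factor. By Lemma~\ref{lem:pins}, this graph is simple and $w$-narrow and has degree at most $2M$. Apply Corollary~\ref{cor:transfer}.
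\end{proof}

\subsection{Realizing Switches}

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
Make each equation with right-hand side $k$ a vertex of capacity $k$. For each variable $x$, create
\begin{itemize}
\item two vertices $x$ and $\bar x$ with $a$ pins each, adjacent to the two equations that contain the respective literal, and
\item $d-1\ge1$ guards with $h-1$ pins each, adjacent to both $x$ and $\bar x$.
\end{itemize}
Let $U$ consist of the equations and the guards. The graph is simple, and it is $w$-narrow by Lemma~\ref{lem:narrow}. Registers have degree $M+c\le2M$, and all other vertices have degree at most $M+2\le2M$.

A literal has $a$ pins and $d+1$ edges. By the gap, it permits exactly two choices: all of its edges, or none. For the first claim, take a solution of $\Sigma$ and select all edges at the true literals. Every guard gets one edge, and every equation gets as many as its capacity.

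For the second claim, the guards show that for each variable, at least one of its two literals has all its edges selected. Make one such literal true. By the capacities, no left-hand side exceeds its right-hand side. Observation~\ref{obs:tight} shows that $\Sigma$ is satisfied.
\end{proof}

\section{Optimization Version}\label{sec:opt}

If $0\in B$, no gadget can force an edge. However, the intended solutions meet a trivial upper bound, and meeting this bound forces the pins.

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $b=a+d+1$, so that $b\in B$ and $b-1\notin B$. Let $G=H_M[Q_b]$, and let $U$ now denote the union of the sides $U$ of both copies of $H_M$. This is an independent set of $G$, so every $B$-factor $S$ of $G$ satisfies
\[
|S|=\sum_{u\in U}\deg_S(u)+|S\cap E(G-U)|\;\le\; M|U|+|E(G-U)|=:\alpha .
\]
We claim that $G$ has a $B$-factor of size $\alpha$ if and only if $\Sigma$ is satisfiable.

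Suppose that $\Sigma$ is satisfiable. In both copies of $H_M$, take the solution from Lemma~\ref{lem:realize}. Add all edges of the copies of $Q_b$, including the dangling ones. The result is a $B$-factor in which all vertices of $U$ have degree $M$. It contains $E(G-U)$ because every edge of $H_M$ meets $U$. So its size is $\alpha$.

Conversely, let $|S|=\alpha$. Then $S$ contains $E(G-U)$, and all vertices of $U$ have degree $M$. In particular, each portal of a copy of $Q_b$ has its $b-1$ inner edges selected. As $b-1\notin B$, its dangling edge is selected too. Hence all pins are selected, and $S$ restricts to a solution of $H_M$. A guard has degree $M$ but only $M-1$ pins, so it has a selected edge. By Lemma~\ref{lem:realize}, $\Sigma$ is satisfiable.

By Lemma~\ref{lem:pins}, $G$ is simple and $w$-narrow and has degree at most $2M$. Apply Corollary~\ref{cor:transfer}.
\end{proof}

\section{Counting Version}\label{sec:count}

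We now assume only that $M\ge1$. Theorem~\ref{thm:count} follows from Corollary~\ref{cor:transfer} and the next theorem.

\begin{theorem}\label{thm:turing}
The solutions of a $w$-narrow switch system can be counted in polynomial time using queries to \CountBF{} on simple $w$-narrow graphs of degree at most $2M+3$.
\end{theorem}

A \emph{network} is a graph in which each vertex gives an integer weight to every subset of its incident edges. Its \emph{value} $Z$ is the sum, over all edge sets, of the product of these weights. A pinned graph is a network with weights $0$ and $1$, and its value is its number of solutions.

A gadget with two dangling edges has a $2\times2$ \emph{matrix}, indexed by $\{0,1\}$. Its entries are the values obtained by fixing each dangling edge as unselected ($0$) or selected ($1$).

We temporarily allow two more kinds of vertices. An \emph{exact vertex} has weight $1$ if exactly one of its edges is selected, and weight $0$ otherwise. A \emph{sign vertex} has degree two and matrix $\diag(1,-1)$, so subdividing an edge with it gives that edge weight $-1$.

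\subsection{Realizing Switches}

\begin{lemma}\label{lem:network}
From a $w$-narrow switch system $\Sigma$ on $N$ variables we can construct in polynomial time a simple $w$-narrow network whose value is $2^N$ times the number of solutions of $\Sigma$. It consists of registers of capacity $c$, sign vertices, and exact vertices of degree at most four.
\end{lemma}

\begin{proof}
Replace each variable $x$ by a $K_{2,4}$ of exact vertices with sides $\{u,u'\}$ and $\{v_1,\dots,v_4\}$. Its edges get the following weights, with rows $u,u'$ and columns $v_1,\dots,v_4$:
\[
\begin{pmatrix}1&1&1&-1\\1&1&-1&1\end{pmatrix}.
\]
Each $v_i$ has one dangling edge. Those of $v_1,v_2$ lead to the two equations containing $x$, and those of $v_3,v_4$ lead to the two equations containing $\bar x$.

The vertices $u$ and $u'$ are matched to two distinct vertices $v_i$ and $v_j$, and exactly the other two dangling edges are selected. The total weight for the pair $\{i,j\}$ is the permanent of columns $i$ and $j$. It is $2$ for $\{1,2\}$ and $\{3,4\}$, and $0$ for the other four pairs. So the gadget selects either both occurrences of $x$ or both occurrences of $\bar x$, with weight $2$ in each case.

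Make each local equation an exact vertex. If its right-hand side is not $1$, then it states that exactly one of its literals is false. In that case, subdivide each of its edges by another exact vertex, which negates the edge. Make each register a vertex of capacity $c$. A solution of $\Sigma$ now contributes $2^N$, and by Observation~\ref{obs:tight} every other assignment contributes $0$. The network is $w$-narrow by Lemma~\ref{lem:narrow}.
\end{proof}

\subsection{Interpolation}

Call a symmetric integer $2\times2$ matrix \emph{good} if it is nonsingular, has positive trace, and is not a multiple of the identity $I$.

\begin{lemma}\label{lem:interpolation}
Let $T$ be a fixed good matrix, and let a network have $r$ marked vertices of degree one or two. For a symmetric matrix $A$, let $Z(A)$ be its value when the marked vertices of degree two have matrix $A$ and those of degree one have the first column of $A$ as their weights. For fixed integers $x,y$, we can compute $Z(xI+yT)$ from $Z(T),Z(T^2),\dots,Z(T^{r+1})$ in polynomial time.
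\end{lemma}

\begin{proof}
The eigenvalues of $T$ are real, nonzero, and neither equal nor opposite. So no two powers of $T$ are proportional. By the Cayley--Hamilton theorem, $T^i=x_iI+y_iT$ for integers $x_i,y_i$ with $\Oh(i)$ bits, and no two of the vectors $(x_i,y_i)$ are proportional. The value $Z(xI+yT)$ is a homogeneous polynomial of degree $r$ in $(x,y)$. Its values at $r+1$ such vectors determine its coefficients, which we find by solving a linear system.
\end{proof}

If $T$ is the matrix of a fixed gadget, then $T^i$ is the matrix of a \emph{chain} of $i$ copies of it. Deleting the last dangling edge of the chain gives the first column of $T^i$. Thus the values required by the lemma are obtained by replacing the marked vertices with chains, and chains have cutwidth $\Oh(1)$.

\begin{lemma}\label{lem:good}
If $0\in B$, then there is a simple gadget without pins, of degree at most $2M+1$, in which every vertex has the list $B$ and whose matrix $T$ is good. If $T_{01}=0$, then its portals are distinct.
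\end{lemma}

\begin{proof}
Suppose that $1\in B$, and let $k\ge2$ be the least nonnegative integer outside $B$. Take one vertex with two dangling edges and $k-2$ pendant neighbors. The only forbidden choice is to select all $k$ edges. With $s=2^{k-2}$, the matrix is $\bigl(\begin{smallmatrix}s&s\\s&s-1\end{smallmatrix}\bigr)$, which is good and has $T_{01}\ne0$.

Suppose that $1\notin B$, and let $b\ge2$ be the least positive element of $B$. Each vertex of $Q_b$ selects all or none of its edges, and $Q_b$ is connected. So $Q_b$ has matrix $I$ and behaves like a single edge. Join two portals by $2M$ parallel copies of $Q_b$. Writing $[\,\cdot\,]$ for the indicator, we get
\[
T_{ij}=\sum_{s=0}^{2M}\binom{2M}{s}\,[s+i\in B]\,[s+j\in B].
\]
This is the Gram matrix, for a positive definite inner product, of the vectors $([s\in B])_s$ and $([s+1\in B])_s$. Their last nonzero entries are at $s=M$ and $s=M-1$. So they are independent, and $T$ is positive definite. Finally, $T_{00}=\sum_{s\in B}\binom{2M}{s}>\sum_{s\in B}\binom{2M}{s-1}=T_{11}$, so $T$ is not a multiple of $I$.
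\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turing}]
We evaluate the network of Lemma~\ref{lem:network} in three steps. Each step reduces the evaluation of one network to that of polynomially many networks of polynomial size.

\smallskip\noindent\emph{Removing the sign vertices.}
A $4$-cycle of exact vertices, with dangling edges at two adjacent vertices, has the good matrix $T=\diag(2,1)$. Since $2T-3I=\diag(1,-1)$, Lemma~\ref{lem:interpolation} removes all sign vertices.

\smallskip\noindent\emph{Removing the exact vertices.}
If $M-1\notin B$, then a vertex of capacity one is exact. Otherwise, such a vertex gives the weights $f=(1,1,0,0,\dots)$ to $0,1,2,3,\dots$ selected edges. Attaching a pendant vertex with weights $(1,-1)$ changes $f(j)$ to $f(j)-f(j+1)$, which makes it exact. A vertex of capacity one with two edges has the good matrix $T=\bigl(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\bigr)$, and $(1,-1)$ is the first column of $2I-T$. So Lemma~\ref{lem:interpolation} removes these pendant vertices.

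We are left with simple pinned graphs $H$. They are $w$-narrow by Lemma~\ref{lem:narrow}. Registers have degree at most $2M$, and all other vertices have degree at most $4+1+(M-1)\le2M+3$.

\smallskip\noindent\emph{Removing the pins.}
Since $Z(H)\ge0$, it suffices to compute $Z(H)^2$. If $0\notin B$, we use Observation~\ref{obs:clique}. Otherwise, take $T$ from Lemma~\ref{lem:good} and let
\[
A=T-T_{00}I=\begin{pmatrix}0&T_{01}\\T_{01}&T_{11}-T_{00}\end{pmatrix}\ne0 .
\]
If $T_{01}=0$, let $P$ be one marked vertex of degree two. If $T_{01}\neq0$, let $P$ consist of two marked vertices of degree one. In both cases, $A$ gives $P$ the matrix $\diag(0,\gamma)$ for a known $\gamma\ne0$. Hence $H[P]$ has value $\gamma^{\pi}Z(H)^2$, where $\pi$ is the number of pins of $H$. Lemma~\ref{lem:interpolation} computes this value from the numbers of $B$-factors of graphs $H[P']$, where $P'$ consists of one or two chains and has distinct portals.

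By Lemma~\ref{lem:pins}, all graphs that we query are simple and $w$-narrow and have degree at most $2M+3$.
\end{proof}

\section{Lower Bounds for Cutwidth}\label{sec:cutw}

\begin{proof}[Proof of Theorem~\ref{thm:cutw}]
The reductions of Sections~\ref{sec:dec}--\ref{sec:count} work for every $c$ with $1\le c\le M$. Take $c=1$. By Lemma~\ref{lem:narrow}, every queried graph comes with a linear layout of width $w+\Oh(1)$. By Theorem~\ref{thm:system}, the total running time is $(2-\epsilon)^{w}|\phi|^{\Oh(1)}\le(2-\delta)^p|\phi|^{\Oh(1)}$.
\end{proof}

\end{document}
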